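\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\N}{{\mathfrak n}_f}
\newcommand{\D}{{\mathfrak d}}
\newcommand{\CA}{{\mathcal C}_A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sect}[1]{\bigskip\centerline{\sc #1}\nopagebreak\bigskip}
\newcommand{\st}[1]{\medskip\par\noindent{\bf #1 }}
\newcommand{\pf}[1]{\medskip\par\noindent{\em #1: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Lower bounds for quasianalytic functions.\\ What is the right degree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nazarov, Sodin and Volberg proved a Remez inequality for Denjoy-Carleman classes. Its exponent is twice the Bang degree of the function, and its constant depends on the regularity of the defining sequence $\{M_j\}$. We prove the inequality with the Bang degree itself and an absolute constant, for every logarithmically convex sequence.

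We then find how far the exponent can be lowered. For functions of small norm, the number $e$ in the definition of the Bang degree can be replaced by any $\kappa>e-1/e$, and by no $\kappa<e-1/e$. If $\{M_j/j!\}$ is non-decreasing and logarithmically convex, we determine the optimal exponent for functions of norm at least $e^{-L}$, up to an absolute constant factor in $L$. In the logarithmic class it has order $L^{4.81\ldots}$, while the Bang degree has order $L^{15.15\ldots}$.
\end{abstract}

\sect{\S1. Motivation and the results}

A polynomial which is small on a large part of an interval is small on the whole interval. To make this quantitative, write $\|f\|_E=\sup_E|f|$ and $\|f\|=\|f\|_{[0,1]}$, and let $|E|$ be the Lebesgue measure of $E$. We say that $f$ {\em satisfies} $R(N,C)$ if
\[
\|f\|_I\le\left(\frac{C|I|}{|E|}\right)^N\|f\|_E \tag{1.1}
\]
for every closed interval $I\subset[0,1]$ and every set $E\subset I$ of positive measure. By the theorem of Remez \cite{Remez}, polynomials of degree $d$ satisfy $R(d,4)$. Conversely, shrinking $E$ to a point shows that a non-trivial smooth function satisfying $R(N,C)$ has no zeroes of order greater than $N$.

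We look for the least exponent $N$ when, instead of the degree, we know bounds for the derivatives. Fix numbers $0<A_1\le A_2\le\dots$ and put $M_0=1$, $M_j=A_1\cdots A_j$. This is the general logarithmically convex sequence with $M_0=1$. The class $\CA$ consists of the real-valued $f\in C^\infty([0,1])$ with
\[
\|f^{(j)}\|\le M_j,\qquad j\ge0 .
\]
It is quasianalytic when $\sum 1/A_j=\infty$, but we do not assume this.

\st{Definition.} Let $f\in\CA$, $f\ne0$, and $K_f=\lceil\log(1/\|f\|)\rceil$. For $\kappa>0$, let $\N(\kappa)$ be the largest integer $N$ such that
\[
\sum_{K_f<j\le N}\frac1{A_j}<\kappa ,
\]
or $+\infty$ if there is no largest one. The {\em Bang degree} of $f$ is $\N=\N(e)$.

\medskip
This quantity goes back to Bang \cite{Bang}, who used it to count zeroes. We round the lower limit of summation upwards, as Rainer does in \cite{R1,R2}. Nazarov, Sodin and Volberg \cite[Theorem~B]{NSV} proved that $f$ satisfies
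\[
R\big(2\N,\ 4e^{4+\gamma(2\N)}\big),\qquad \gamma(n)=\sup_{1\le s\le n}\frac{sA'(s)}{A(s)},
\]
where $A(s)$ is a smooth non-decreasing function with $A(j)=A_j$. Their theorem has been applied to uncertainty principles \cite{JM}, and Rainer extended it to convex bodies \cite{R1} and to tame sets \cite{R2}. These extensions keep the factor $2$ in the exponent and the dependence of the constant on the sequence. Both can be removed.

\st{Theorem A.} {\em Let $f\in\CA$ and $1\le\N<\infty$. Then $f$ satisfies $R(\N,16e^3)$.}

\medskip
The case $\N=0$ is trivial, since then $1-1/e\le|f|\le1$.

In a class that is much larger than the analytic one, the degree is very sensitive to the number $e$ in its definition. So the value of this number matters more than the factor $2$.

\st{Theorem B.} {\em
{\rm(i)} For every $\kappa>e-1/e$ there are $c,C>0$, depending only on $\kappa$, such that every $f\in\CA$ with $0<\|f\|\le c$ and $\N(\kappa)<\infty$ satisfies $R(\N(\kappa),C)$.

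{\rm(ii)} For every $\kappa<e-1/e$ and every $c>0$ there are a class $\CA$ and a function $f\in\CA$ with $0<\|f\|\le c$ and $\N(\kappa)<\infty$ which vanishes on an interval.}

\medskip
The examples in (ii) are built from Bessel functions, and their sequences $A_j$ stay constant for a long time. For the usual classes one can do better and find the optimal exponent in each individual class. Suppose that $\{M_j/j!\}$ is non-decreasing and logarithmically convex, that is,
\[
1\le A_1\le\frac{A_2}2\le\frac{A_3}3\le\dots \tag{1.2}
\]
We impose no upper bound on the growth of $A_j$. Let
\[
\varphi(t)=\sum_{j\ge1}\log^+\frac t{A_j}=\log\,\sup_{j\ge0}\frac{t^j}{M_j}
\]
be the logarithm of Ostrowski's function.

\st{Definition.} For $L\ge1$, let $r_L$ be the solution of $\varphi(r_L)=L$. Let $\D(L)$ be the largest integer $N$ (possibly $+\infty$) such that
\[
\sum_{j=1}^N\frac1{\max(A_j,r_L)}<\frac\pi2 .
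\]

\st{Theorem C.} {\em There is an absolute constant $C$ such that the following holds for every sequence satisfying {\rm(1.2)} and every $L\ge1$.

{\rm(i)} If $\D(CL)<\infty$, then every $f\in\CA$ with $\|f\|\ge e^{-L}$ satisfies $R(\D(CL),C)$.

{\rm(ii)} For every positive integer $N\le\D(L)$ there is $f\in\CA$ with $\|f\|\ge e^{-CL}$ which has a zero of order at least $N$ at the origin.}

\medskip
Thus for $L\ge C$ the best exponent in (1.1), over all functions of norm at least $e^{-L}$, lies between $\D(L/C)$ and $\D(CL)$. For the logarithmic class $A_j=aj\log(j+e)$, $a\ge1$, it has the exact order $L^{\exp(\pi a/2)}$, while the Bang degree has order $L^{\exp(ea)}$; see 7.1. Part (i) is false without assumption (1.2); see 7.2.

The constant $\pi/2$ has appeared in this subject before. It occurs, through its reciprocal, in Hirschman's work \cite{Hirschman} on zeroes of quasianalytic functions, and it is suggested in \cite{NSV} that this work should yield a corresponding bound for the number of zeroes under extra regularity assumptions. Matsaev and Sodin \cite{MS} found the asymptotics near a zero of infinite order in regular non-quasianalytic classes on the line. Koehler and Wu \cite{KW} recently gave a quantitative Denjoy-Carleman theorem on a half-line by Carleman's complex method. In Theorem~C the derivatives are controlled only on a segment, the set $E$ is arbitrary, and the upper and lower bounds match uniformly over all the classes (1.2).

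The proof of Theorem~A combines the interpolation at well-spaced points from \cite{NSV} with a variant of Bang's argument for counting zeroes. For Theorems B and C we show that a function violating (1.1) is very flat at some point. We then estimate its Laplace transform, as Carleman did \cite{Carleman}. The main difficulty is the contribution of the end-point at which $f$ is large, and it is handled in \S4.

Two questions are not settled here: the case $\kappa=e-1/e$ of Theorem~B, and a two-sided estimate for an individual sequence which does not satisfy (1.2).

\sect{\S2. Functions which violate the Remez inequality}

In this section $f\in\CA$, and the sequence $\{A_j\}$ is arbitrary.

\st{Lemma 2.1} {\em Let $E\subset I$, $|E|>0$, and $n\ge0$. There is a polynomial $P$ of degree at most $n$ which agrees with $f$ at $n+1$ distinct points of the closure of $E$, and for $0\le k\le n$
\[
\|P^{(k)}\|_I\le\frac{k!}{|I|^k}\left(\frac{4e|I|}{|E|}\right)^n\|f\|_E,\qquad
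\|(f-P)^{(k)}\|_I\le\frac{M_{n+1}|I|^{n+1-k}}{(n+1-k)!}.
\]}

\pf{Proof of the lemma} The case $n=0$ is clear. For $n\ge1$, choose nodes $x_0<\dots<x_n$ in the closure of $E$ with gaps at least $|E|/n$, and let $P$ be the Lagrange polynomial. We have
\[
\sum_{i=0}^n\prod_{l\ne i}\frac1{|x_i-x_l|}\le\left(\frac n{|E|}\right)^n\sum_{i=0}^n\frac1{i!\,(n-i)!}\le\left(\frac{2e}{|E|}\right)^n .
\]
On $I$, the $k$-th derivative of $\prod_{l\ne i}(x-x_l)$ is bounded by $k!\,2^n|I|^{n-k}$. This gives the first estimate. By Rolle's theorem $(f-P)^{(k)}$ has $n+1-k$ distinct zeroes in $I$, and its derivative of order $n+1-k$ is $f^{(n+1)}$. The second estimate is then the usual bound for the interpolation remainder. \done

Suppose that $N\ge1$, $C\ge8e$, and $R(N,C)$ fails. This means that for some $E\subset I$
\[
\|f\|_E<\left(\frac{|E|}{C|I|}\right)^N\|f\|_I . \tag{2.2}
\]
For each $n\le N$, the polynomial in Lemma~2.1 then satisfies $\|P\|_I\le\frac12\|f\|_I$, so that $\|f\|_I\le2\|f-P\|_I$. Together with $\|f\|\le1$, this gives
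\[
\|f\|_I\le\frac{2M_k|I|^k}{k!},\qquad 0\le k\le N+1 . \tag{2.3}
\]
This simple bound makes regularity assumptions unnecessary in Theorem~A. For the other two theorems we also need the following.

\st{Lemma 2.4} {\em Given $0<\theta<1$ and $\lambda\ge1$, there is $C=C(\theta,\lambda)$ with the following property. Suppose that $R(N,C)$ fails, that $1\le p\le N+1$, and that
\[
\min\{A_p,\varphi(A_p)\}\le\lambda N .
\]
Then there is a point $a\in[0,1]$ such that $|f^{(k)}(a)|\le e^{-\lambda p}M_k$ for $0\le k\le\theta p$.}

\pf{Proof of the lemma} Take $E\subset I$ satisfying (2.2). Fix $\eta\in(0,1)$ with
\[
\big(e\eta/(1-\theta)\big)^{1-\theta}\le\tfrac12e^{-\lambda},
\]
and put $h=\eta p/A_p$. If $|I|\le h$, let $J=I$. Otherwise cut $I$ into equal intervals of length between $h/2$ and $h$, and let $J$ be one of them with $|E\cap J|/|J|\ge|E|/|I|$.

Apply Lemma~2.1 to $E\cap J\subset J$ with $n=p-1$. Let $k\le\theta p$. Since $M_p\le M_kA_p^{p-k}$,
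\[
\|(f-P)^{(k)}\|_J\le\frac{(\eta p)^{p-k}}{(p-k)!}M_k\le\left(\frac{e\eta}{1-\theta}\right)^{p-k}M_k\le\frac12e^{-\lambda p}M_k .
\]
By (2.2), we also have
\[
\|P^{(k)}\|_J\le(4e/C)^N\,T_kM_k,\qquad\text{where } T_k=\frac{k!\,\|f\|_I}{|J|^kM_k}.
\]
If $J=I$, then $T_k\le2$ by (2.3). Otherwise $|J|\ge\eta p/(2A_p)$, and there are two cases. If $A_p\le\lambda N$, then (2.3) gives
\[
T_k\le2\left(\frac{2\lambda N}{\eta p}\right)^k\le2e^{2\lambda N/\eta}.
\]
If $\varphi(A_p)\le\lambda N$, we use $\|f\|_I\le1$ and $k!\le p^k$ to get
\[
T_k\le(2/\eta)^kA_p^k/M_k\le(2/\eta)^Ne^{\lambda N}.
\]
In all cases $T_k\le C_1^N$ with $C_1=C_1(\theta,\lambda)$. For large $C$ we get $\|P^{(k)}\|_J\le\frac12e^{-\lambda(N+1)}M_k$, and any point $a\in J$ will do. \done

\sect{\S3. Proof of Theorem A}

Put $N=\N$, $C=16e^3$, and suppose that (2.2) holds. Let $|f(x_*)|=\|f\|$. Reflecting the interval if necessary, we may assume that $E'=E\cap[0,x_*]$ has measure at least $|E|/2$. Apply Lemma~2.1 to $E'\subset I$ with $n=N$. By (2.2) and (2.3),
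\[
\|P^{(k)}\|_I<2\left(\frac{8e}C\right)^NM_k\le e^{-N-1}M_k,\qquad0\le k\le N .
\]
The function $f-P$ has $N+1$ distinct zeroes in $I\cap[0,x_*]$. Apply Rolle's theorem repeatedly, and mark the rightmost of the zeroes obtained at each step. This gives points $x_*\ge\xi_0>\xi_1>\dots>\xi_N$ in $I$ such that
\[
|f^{(k)}(\xi_k)|=|P^{(k)}(\xi_k)|<e^{-N-1}M_k . \tag{3.1}
\]

Define a decreasing function $s$ on $[0,1]$ by
\[
\int_{s(x)}^{N+1}\frac{du}{A_{\lceil u\rceil}}=ex .
\]
Since $\sum_{K_f<j\le N+1}1/A_j\ge e$, it is well defined and $s\ge K_f$. Also, $s(0)=N+1$, and $-s'=eA_{\lceil s\rceil}$ outside a finite set.

\st{Claim 3.2} {\em For $0\le k\le N$ and $\xi_k\le x\le1$, we have $|f^{(k)}(x)|<e^{k-s(x)}M_k$.}

\medskip
With $k=0$ and $x=x_*$, the claim gives $\|f\|<e^{-K_f}$. This contradicts the definition of $K_f$ and proves the theorem.

\pf{Proof of the claim} We use downward induction. For $k=N+1$ the non-strict inequality holds on all of $[0,1]$. Let $k\le N$. If $s(x)<k$, there is nothing to prove. Otherwise $s>k$ on $[0,x)$, so $eA_{k+1}\le-s'$ there. By (3.1) and the induction hypothesis,
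\[
\frac{|f^{(k)}(x)|}{M_k}<e^{-N-1}+A_{k+1}\int_{\xi_k}^xe^{k+1-s}\le e^{-N-1}+\int_0^x\big(e^{k-s}\big)'\le e^{k-s(x)} .
\]
\done

\sect{\S4. A fundamental inequality for the Laplace transform}

Fix integers $1\le n<m$ and numbers
\[
0<\sigma\le A_{n+1},\qquad r\ge\max(\sigma,A_n),\qquad0<\eps\le1,\qquad\omega\ge0 .
\]
Put
\[
\Pi=\{\zeta:\Re\zeta\ge-\sigma\},\qquad\tau(t)=\sum_{n<j\le m}\log\max\Big(1,\frac{t-2\sigma}{A_j}\Big).
\]

\st{Lemma 4.1} {\em Suppose there is a function $\psi$, continuous on $\Pi$ and subharmonic inside, such that for $\zeta\in\Pi$
\begin{itemize}
\item[\rm(a)] $\psi(\zeta)\le\tau(|\zeta|)$;
\item[\rm(b)] $\psi(\zeta)+\Re\zeta\le\tau(|\zeta|)+\log(1/\eps)$;
\item[\rm(c)] $\psi(\zeta)\ge-\omega$ when $|\zeta|=r$.
\end{itemize}
Let $f\in\CA$, and suppose that $|f^{(k)}(a)|\le\eps M_k$ for $0\le k<m$ at some point $a\in[0,1]$. Then
\[
\|f\|\le36\Big(\frac r\sigma\Big)^2\Big(1+r^2\sum_{n<j\le m}A_j^{-2}\Big)e^\omega\,\frac{M_n}{r^n}+\eps e^r . \tag{4.2}
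\]}

The idea is to subtract from the Laplace transform a partial sum of its asymptotic expansion, with the number of terms depending on $|\zeta|$. Dyn'kin's almost analytic extension \cite{Dynkin} uses a similar device. Here the resulting jumps are absorbed by the maximum principle, applied to finitely many subharmonic functions at once.

\pf{Proof of the lemma} After a translation and possibly a reflection, we may assume that $a=0$ and $|f(X)|=\|f\|$, where $0\le X\le1$. For $n\le k\le m$ set
\[
H_k(\zeta)=\frac{\zeta^{n-k}}{M_n}\int_0^Xf^{(k)}(x)e^{\zeta(X-x)}dx,
\]
\[
\Omega_k=\{\zeta\in\Pi:A_k\le|\zeta|\le A_{k+1}+2\sigma\}.
\]
The lower bound for $|\zeta|$ is omitted when $k=n$, and the upper bound when $k=m$. Note that
\[
e^{\tau(|\zeta|)}\le|\zeta|^{k-n}M_n/M_k\quad\text{on }\Omega_k . \tag{4.3}
\]
By (a) and (4.3), $|H_k|e^\psi\le1/\sigma$ on the part of $\Omega_k$ where $\Re\zeta=-\sigma$. By (a), (b) and (4.3), $|H_m|e^\psi\le1/\eps$ on $\Omega_m$. Integration by parts gives
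\[
H_k-H_{k-1}=\frac{\zeta^{n-k}}{M_n}\Big(f^{(k-1)}(X)-f^{(k-1)}(0)e^{\zeta X}\Big).
\]
Conditions (a) and (b) imply $e^\psi(1+\eps|e^{\zeta X}|)\le2e^{\tau(|\zeta|)}$. Using (4.3) on $\Omega_{k-1}$, we obtain
\[
|H_k-H_{k-1}|\,e^\psi\le2/|\zeta|\quad\text{on }\Omega_{k-1}\cap\Omega_k . \tag{4.4}
\]

Put $c_j=4/(\sigma A_j)$ and, for $\zeta\in\Omega_k$,
\[
u_k(\zeta)=\frac{|H_k(\zeta)|e^{\psi(\zeta)}}{|\zeta+2\sigma|}+\sum_{n<j\le k}c_j\log\frac{|\zeta|}{A_j+\sigma}-\sum_{n<j\le m}c_j\log\Big|1+\frac{\zeta+\sigma}{A_j}\Big| .
\]
This function is continuous on $\Omega_k$ and subharmonic inside. We claim that
\[
u_k\le\sigma^{-2}\quad\text{on }\Omega_k,\qquad n\le k\le m . \tag{4.5}
\]

On $\Pi$ we have $|\zeta+2\sigma|\ge\max(\sigma,|\zeta|)$ and $|\zeta+\sigma+A_j|\ge\max(A_j,|\zeta|)$ for $j>n$. Hence the logarithmic terms in $u_k$ have a non-positive total. So (4.5) holds on the line $\Re\zeta=-\sigma$, and $\limsup u_m\le0$ at infinity.

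The two arcs $|\zeta|=A_k$ and $|\zeta|=A_k+2\sigma$ in $\Pi$ lie in $\Omega_{k-1}\cap\Omega_k$, for $n<k\le m$. On the first arc, (4.4) and $\sigma\le A_k$ give
\[
u_k-u_{k-1}\le\frac2{A_k^2}-c_k\log\Big(1+\frac\sigma{A_k}\Big)<0 .
\]
On the second arc,
\[
u_k-u_{k-1}\ge-\frac2{|\zeta|^2}+c_k\log\Big(1+\frac\sigma{A_k+\sigma}\Big)\ge-\frac2{|\zeta|^2}+\frac4{A_k|\zeta|}>0 .
\]
If (4.5) were false, the largest value of all the functions $u_k$ would be attained, and by the maximum principle it would be attained on a boundary arc of some $\Omega_k$. But on each such arc a neighbouring function is strictly larger. This proves (4.5).

Now let $k$ be the largest index in $[n,m]$ with $A_k\le r$. The part of the circle $|\zeta|=r$ which lies in $\Pi$ is contained in $\Omega_k$. There the logarithmic terms in $u_k$ add up to at least $-3r\sum_{n<j\le m}c_j/A_j$. So (4.5) and (c) give
\[
|H_k|\le3r\Big(\frac1{\sigma^2}+\frac{12r}\sigma\sum_{n<j\le m}A_j^{-2}\Big)e^\omega .
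\]
On the rest of the circle $|H_k|\le1/\sigma$, so the same bound holds. Finally, by the residue theorem and Taylor's formula,
\begin{align*}
\frac{M_n}{2\pi i}\int_{|\zeta|=r}H_k(\zeta)\frac{d\zeta}{\zeta^n}&=\int_0^Xf^{(k)}(x)\frac{(X-x)^{k-1}}{(k-1)!}\,dx\\
&=f(X)-\sum_{l<k}\frac{f^{(l)}(0)X^l}{l!}.
\end{align*}
Since $M_l\le r^l$ for $l\le k$, the last sum is at most $\eps e^r$ in modulus, and (4.2) follows. \done

\sect{\S5. Proof of Theorem B}

\noindent{\bf Proof of part (i).} Since $\kappa>2\sinh1$, we can fix $\alpha>1$ such that
\[
\kappa_\alpha:=\frac{2\sinh\alpha}\alpha<\kappa .
\]
Then fix a small $\delta>0$ such that, with $\theta=1-\delta$,
\[
\alpha\theta>1,\qquad\theta(\kappa-3\delta)\ge(1+3\delta)\kappa_\alpha .
\]
Put $\lambda=1/\delta+e^\alpha+2$, $K=K_f$ and $N=\N(\kappa)\ge K$. Suppose that $R(N,C)$ fails for $C=C(\theta,\lambda)$. We show that $K$ is bounded in terms of $\kappa$, so we may assume $K\ge2/\delta$.

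First we choose the indices. We know that $\sum_{K<j\le N+1}1/A_j\ge\kappa$. The terms with $A_j>(j-1)^2$ contribute at most $2/K\le\delta$, and those with $A_j>N/\delta$ contribute at most $2\delta$. Let $K_1$ be the least integer $\ge K$ with $A_{K_1+1}\le K_1^2$, and let $p$ be the largest integer $\le N+1$ with $A_p\le N/\delta$. Both therefore exist, and
\[
\sum_{K_1<j\le p}\frac1{A_j}\ge\kappa-3\delta .
\]
Put $n=\lfloor\theta K_1\rfloor$. By monotonicity,
\[
\sum_{n<j\le\lceil\theta p\rceil}\frac1{A_j}\ge\int_{\theta K_1}^{\theta p}\frac{du}{A_{\lceil u\rceil}}\ge\theta\int_{K_1}^p\frac{du}{A_{\lceil u\rceil}}\ge(1+3\delta)\kappa_\alpha .
\]
Let $m\le\lceil\theta p\rceil$ be the least integer with
\[
\sum_{n<j\le m}\frac1{A_j}\ge(1+3\delta)\kappa_\alpha . \tag{5.1}
\]
Then $A_{n+1}\le\min(p,K_1^2)$, and the sum in (5.1) is at most $\kappa+1/A_{n+1}$. Lemma~2.4 gives a point $a$ as required in Lemma~4.1, with $\eps=e^{-\lambda p}$.

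Next we construct $\psi$. For $B>0$ and $\Re w\ge0$, put $v_B(w)=0$ if $|w|\le B$, and
\[
v_B(w)=\log\frac{|w|}B-\frac1{\kappa_\alpha}\Re\Big(\frac wB-\frac Bw\Big)\quad\text{if }|w|\ge B .
\]
The last expression is harmonic and vanishes on $|w|=B$. Its radial derivative there is at least $(1-2/\kappa_\alpha)/B>0$. Hence $v_B$ is continuous and subharmonic. From the formula,
\[
v_B(w)\le\log^+\frac{|w|}B,\qquad v_B(w)+\frac{\Re w}{\kappa_\alpha B}\le\log^+\frac{|w|}B+1 . \tag{5.2}
\]
If $|w|=Be^y$ with $0\le y\le\alpha$, then $v_B(w)\ge y-\alpha\sinh y/\sinh\alpha\ge0$ by convexity. So $v_B\ge0$ for $|w|\le e^\alpha B$.

Now set
\[
\sigma=\delta A_{n+1},\qquad r=e^\alpha A_{n+1},\qquad B_j=(1+3\delta)A_j,
\]
\[
\psi(\zeta)=\sum_{n<j\le m}v_{B_j}(\zeta+\sigma).
\]
For $j>n$,
\[
\frac{|\zeta+\sigma|}{B_j}\le\frac{|\zeta|+\sigma}{A_j+3\sigma}\le\max\Big(1,\frac{|\zeta|-2\sigma}{A_j}\Big).
\]
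So (5.2) gives (a). Together with (5.1) it gives $\psi+\Re\zeta\le\tau+m$, and hence (b). Since $r+\sigma\le e^\alpha B_j$, condition (c) holds with $\omega=0$.

We have
\[
\frac{M_n}{r^n}\le e^{-\alpha n},\qquad r^2\sum_{n<j\le m}A_j^{-2}\le e^{2\alpha}(\kappa K_1^2+1),\qquad\eps e^r\le e^{-2p}.
\]
Thus (4.2) yields
\[
e^{-K}\le\|f\|\le C_1(\kappa)K_1^2e^{-\alpha\theta K_1}+e^{-2p}.
\]
As $p>K_1\ge K$ and $\alpha\theta>1$, this is impossible for large $K$. \done

\noindent{\bf Proof of part (ii).} Let $\alpha>0$, let $N$ be large, and put $b=N/(2\cosh\alpha)$. Consider
\[
g(x)=x^{N/2}J_N(2b\sqrt x)\quad(x\ge0),\qquad g(x)=0\quad(x<0),
\]
where $J_N$ is the Bessel function. Differentiating the power series, we find
\[
g^{(j)}(x)=b^jx^{(N-j)/2}J_{N-j}(2b\sqrt x),\qquad x>0,\quad0\le j\le N .
\]
Since $|J_k|\le1$ on the real line, $|g^{(j)}|\le b^j$ on $(-\infty,1]$ for $j\le N$. (The $N$-th derivative has a jump at $0$.) By Debye's formula \cite[\S8.4]{Watson},
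\[
g(1)=J_N\Big(\frac N{\cosh\alpha}\Big)\sim\frac{e^{-N(\alpha-\tanh\alpha)}}{\sqrt{2\pi N\tanh\alpha}},\qquad N\to\infty .
\]

Shift $g$ slightly to the right, convolve it with a narrow smooth probability density, and multiply by a suitable constant not exceeding $1$. We get $f\in C^\infty([0,1])$ which vanishes near $0$ and satisfies $\|f^{(j)}\|\le b^j$ for $j\le N$, and
\[
\|f\|=e^{-K},\qquad K=N(\alpha-\tanh\alpha)+O(\log N),\quad K\in\mathbb N . \tag{5.3}
\]
Put $A_j=b$ for $j\le N$, and let the remaining $A_j$ grow so fast that $f\in\CA$. For $\alpha=1$,
\[
\sum_{K<j\le N}\frac1{A_j}=\frac{N-K}b\longrightarrow2\sinh1=e-\frac1e .
\]
So if $\kappa<e-1/e$ and $N$ is large, then $\N(\kappa)<N$ and $\|f\|\le c$. \done

\sect{\S6. Proof of Theorem C}

From now on we assume (1.2). Put
\[
\nu(t)=\#\{j:A_j\le t\},\qquad\mu(t)=\frac{\varphi(t)}t,\qquad S_N(t)=\sum_{j=1}^N\frac1{\max(A_j,t)} .
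\]
Then $\varphi(t)=\int_0^t\nu(s)\,ds/s$. We need two elementary lemmas.

\st{Lemma 6.1} {\em Suppose $\varphi(t)\ge1$. Then
\begin{itemize}
\item[\rm(i)] $\mu(t)\le1$, $\ (\nu(t)-1)\log2\le\varphi(t)$, and $\nu(t)+1\le4\varphi(t)$;
\item[\rm(ii)] $\max(A_j,t)\ge j/(4\mu(t))$ for all $j$;
\item[\rm(iii)] $\nu(s)/s\le4\mu(t)$ and $\mu(s)\le4\mu(t)$ for $s\ge t$;
\item[\rm(iv)] $\sum_{j\ge1}\max(A_j,t)^{-2}\le8\mu(t)/t$.
\end{itemize}}

\pf{Proof of the lemma} Since $A_j\ge j$, we have $\nu(s)\le s$, and so $\mu\le1$. With $k=\nu(t)$,
\[
e^{\varphi(t)}\ge\prod_{j\le k}\frac{A_k}{A_j}\ge\frac{k^k}{k!}\ge2^{k-1},
\]
which gives the rest of (i). For $j\le k$, (ii) follows from $k\le4\varphi(t)$. For $j>k$, it follows from $A_j/j\ge A_{k+1}/(k+1)>t/(4\varphi(t))$. Taking $j=\nu(s)$ in (ii) gives the first inequality in (iii), and integrating it gives the second. By (ii), the sum in (iv) is at most $\int_0^\infty\min(1/t,4\mu(t)/s)^2ds=8\mu(t)/t$. \done

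\st{Lemma 6.2} {\em There is an absolute constant $C_0>0$ such that for $t\ge0$ and $0\le n<m$
\[
\sum_{n<j\le m}\frac12\log\Big(1+\frac{4t^2}{\pi^2A_j^2}\Big)\le\sum_{n<j\le m}\log^+\frac t{A_j}+n\log\frac\pi2+C_0 .
\]}

\pf{Proof of the lemma} Let $t>0$ and
\[
F(u)=\log^+\frac tu-\frac12\log\Big(1+\frac{4t^2}{\pi^2u^2}\Big).
\]
This function decreases on $(0,t]$, is negative and increasing on $[t,\infty)$, and never exceeds $\log(\pi/2)$. So it is enough to show that $\sum_{j\le m}F(A_j)\ge-C_0$.

Let $k=\min(\nu(t),m)$ and $c=\max(A_k/k,\,t/(k+1))$; if $k=0$, take $c=t$. By (1.2),
\[
A_j\le cj\le t\quad(j\le k),\qquad A_j\ge cj\ge t\quad(k<j\le m).
\]
Also $y=t/c$ lies in $[k,k+1]$. Hence, by Euler's product for $\sinh$,
\[
\sum_{j\le m}F(A_j)\ge\sum_{j=1}^\infty F(cj)=\log\frac{y^k}{k!}-\frac12\log\frac{\sinh2y}{2y}.
\]
Both $\log(y^k/k!)$ and $\frac12\log(\sinh2y/2y)$ equal $y-\frac12\log(1+y)+O(1)$, the former by Stirling's formula. \done

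\noindent{\bf Proof of part (i).} Put $q=2000$. Let $C_1\ge1$ be a large absolute constant, to be fixed at the end, and let $C\ge\max\{8qC_1,\,C(\frac12,q)\}$, where the last constant comes from Lemma~2.4. Set
\[
r=r_{C_1L},\qquad\rho=qr,\qquad n=\nu(r),\qquad\mu=\mu(r),\qquad N=\D(CL).
\]
Suppose that $R(N,C)$ fails for $f$. We shall show that $\|f\|<e^{-L}$.

First we choose the indices. By Lemma~6.1(iii), $\varphi(2\rho)\le8q\varphi(r)\le CL$. Therefore $S_{N+1}(2\rho)\ge\pi/2$, and in particular $N\ge\rho\ge\varphi(r)$. Put
\[
R_0=r_{qN}\ge r,\qquad p=\min(N+1,\nu(R_0)),\qquad m=\lfloor p/2\rfloor .
\]
The terms of $S_{N+1}(2\rho)$ with $j>p$ add up to at most $2N/R_0=2\mu(R_0)/q\le8\mu/q$. Since $A_{2j+1}\ge A_{2j}\ge2A_j$, we have $S_p(2\rho)\le S_m(\rho)+1/\rho$. Also $(n+1)/\rho\le4\mu/q$. Hence
\[
\sum_{n<j\le m}\frac1{\max(A_j,\rho)}\ge\frac\pi2-\frac{12\mu}q\ge1 . \tag{6.3}
\]
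In particular $m>n$ and $p\ge\rho$. As $\varphi(A_p)\le qN$, Lemma~2.4 gives a point $a$ as required in Lemma~4.1, with $\eps=e^{-qp}$.

We build $\psi$ from a product of the kind used by Hirschman and Widder \cite{HW}. Put $a_j=\frac\pi2\max(A_j,\rho)$, $\delta=8\mu/q$, and
\[
Q(w)=e^{-\delta w}\prod_{n<j\le m}\Big(1+\frac w{a_j}\Big)e^{-w/a_j}.
\]
By (6.3),
\[
\delta+\sum_{n<j\le m}\frac1{a_j}\ge1 . \tag{6.4}
\]
For $\Re z\ge0$ we have
\[
-\tfrac12|z|^2\le\log|(1+z)e^{-z}|\le\tfrac12\log\big(1+(\Im z)^2\big). \tag{6.5}
\]
The left inequality follows from $\log(1+z)-z=-\int_0^zs\,ds/(1+s)$, and the right one from $(1+\Re z)^2\le e^{2\Re z}$. Set $\sigma=r/q$ and
\[
\psi(\zeta)=\log|Q(\zeta+\sigma)|-\omega_0,\qquad\omega_0=C_0+n\log\frac\pi2+\frac{8\varphi(r)}q .
\]
We check the three conditions of Lemma~4.1.

(a) The function $t\mapsto\sum_{n<j\le m}\log^+(t/A_j)$ vanishes for $t\le r$, and by Lemma~6.1(iii) its derivative is at most $4\mu$. So it exceeds $\tau(t)$ by at most $8\mu\sigma=8\varphi(r)/q$. Now (a) follows from (6.5) and Lemma~6.2.

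(b) By (6.4), and since $\sigma\le A_j\le a_j$ for $j>n$,
\[
\psi(\zeta)+\Re\zeta\le\sum_{n<j\le m}\log\Big(1+\frac{|\zeta|+\sigma}{A_j}\Big)\le\tau(|\zeta|)+m\log5 ,
\]
and $m\log5\le qp$.

(c) Let $\zeta\in\Pi$, $|\zeta|=r$. By (6.5) and Lemma~6.1(iii),(iv),
\begin{align*}
\log|Q(\zeta+\sigma)|&\ge-2r\delta-2r^2\sum_{n<j\le m}a_j^{-2}\\
&\ge-\frac{16\varphi(r)}q-\frac{64r^2}{\pi^2}\,\frac{\mu(\rho)}\rho\ge-\frac{42\varphi(r)}q .
\end{align*}
By Lemma~6.1(i), $n\log(\pi/2)\le0.66\,\varphi(r)+1$. So (c) holds with $\omega=0.7\,\varphi(r)+C_0+1$.

Finally, $M_n/r^n=e^{-\varphi(r)}$, and $r^2\sum_{j>n}A_j^{-2}\le8\varphi(r)$ by Lemma~6.1(iv). Since $p\ge r\ge\varphi(r)$, estimate (4.2) becomes
\[
\|f\|\le36q^2e^{C_0+1}\big(1+8\varphi(r)\big)e^{-0.3\varphi(r)}+e^{-\varphi(r)} .
\]
Here $\varphi(r)=C_1L$ and $L\ge1$. So the right hand side is less than $e^{-L}$ if $C_1$ is a large enough absolute constant. \done

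\noindent{\bf Proof of part (ii).} Let $N\le\D(L)$. Put $C_2=e^{24}$, $r=r_L$ and $\rho=r_{C_2L}$. If $A_N\le\rho$, then $N\le4C_2L$ by Lemma~6.1(i). In this case $f(x)=(x/2)^N$ does the job, since $\|f^{(j)}\|\le j!\le M_j$. So assume that $\rho<A_N$.

We argue by duality. Let $Y$ be the space of real smooth functions on $[0,1]$ with finite norm $\|f\|_*=\sup_j\|f^{(j)}\|/M_j$. Let $Y_N$ be the subspace of functions having a zero of order at least $N$ at the origin. It is enough to disprove the inequality
\[
|f(1)|\le e^{-\varphi(\rho)-1}\|f\|_*,\qquad f\in Y_N .
\]
Suppose that it holds. By the Hahn-Banach theorem, $f\mapsto f(1)$ extends from $Y_N$ to a functional $\Lambda$ on $Y$ with the same bound. The bound persists for complex-valued $f$, as one sees by taking the real part of $e^{i\vartheta}f$. The difference $f(1)-\Lambda f$ vanishes on $Y_N$, so it equals $\sum_{k<N}p_kf^{(k)}(0)$ for some numbers $p_k$.

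Take $f(x)=e^{\zeta(x-1)}$ with $\Re\zeta\ge0$, and put $P(\zeta)=\sum_{k<N}p_k\zeta^k$. We obtain
\[
|1-e^{-\zeta}P(\zeta)|\le e^{\varphi(|\zeta|)-\varphi(\rho)-1},\qquad\Re\zeta\ge0 . \tag{6.6}
\]
In particular, $|P(\rho)|\ge(1-1/e)e^\rho$. Let
\[
\Phi(t)=\sum_{j\le N}\log^+\frac{|t|}{\max(A_j,\rho)} .
\]
For $|t|\le A_N$ we have $\Phi(t)=\max\{\varphi(|t|)-\varphi(\rho),0\}$, so (6.6) gives
\[
\log|P(it)|\le\log(1+1/e)+\Phi(t).
\]
For $|t|>A_N$, the same estimate holds with the additional term $N\log2$. This follows from Bernstein's bound
\[
|P(it)|\le(2|t|/A_N)^N\max_{|s|\le A_N}|P(is)| .
\]

Now estimate $\log|P(\rho)|$ by the Poisson integral over the imaginary axis. The Poisson kernel is at most $\rho/(\pi t^2)$, and $\int_0^\infty\Phi(t)t^{-2}dt=S_N(\rho)$. Therefore
\[
\rho\le\log\frac{e+1}{e-1}+\frac{2\rho}\pi\Big(S_N(\rho)+\frac{N\log2}{A_N}\Big).
\]
The first term on the right is less than $1$. Using Lemma~6.1(ii) and $1/\rho\le\mu(\rho)$, we get
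\[
\frac\pi2\le S_N(\rho)+\frac N{A_N}+\frac\pi{2\rho}\le S_N(\rho)+6\mu(\rho).
\]
On the other hand, since $\rho<A_N$, Lemma~6.1(iii) gives
\[
S_N(r)-S_N(\rho)=\int_r^\rho\frac{\nu(t)}{t^2}\,dt=\int_r^\rho\mu(t)\,d\log\varphi(t)\ge\frac{\mu(\rho)}4\log C_2=6\mu(\rho).
\]
Thus $S_N(r)\ge\pi/2$, which contradicts $N\le\D(L)$. This completes the proof of Theorem~C. \done

\sect{\S7. Variations and examples}

\noindent{\bf 7.1 The analytic and the logarithmic classes.} Let $a\ge1$. If $A_j=aj$, then $\nu(r_L)\asymp r_L/a\asymp L$, and $aS_N(r_L)=\log(N/L)+O(1)$ for $N\ge\nu(r_L)$. So $\D(L)\asymp e^{\pi a/2}L$ with absolute constants. This is the rate suggested by harmonic measure in a strip of width $2/a$.

If $A_j=aj\log(j+e)$, then $\nu(t)\sim\varphi(t)\sim t/(a\log t)$. Hence $\nu(r_L)\sim L$ and, for $N\ge\nu(r_L)$,
\[
aS_N(r_L)=\log\log N-\log\log L+O(1/\log L).
\]
It follows that $\D(L)\asymp L^{\exp(\pi a/2)}$, with constants depending on $a$. The same computation gives $\N\asymp K_f^{\exp(ea)}$. Applying Theorem~C with $I=[0,1]$, we get the following estimate for the propagation of smallness in this class:
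\[
1+\log\frac1{\|f\|}\ge c(a)\left(\frac{\log(1/\|f\|_E)}{\log(C/|E|)}\right)^{\exp(-\pi a/2)} .
\]
The Bang degree gives only the exponent $\exp(-ea)$ here.

\medskip\noindent{\bf 7.2 Condition (1.2) cannot be dropped.} Take the example (5.3) with a small $\alpha$, and put $L=K$. Choose the numbers $A_j$ with $j>N$ larger than $be^{CL/N}$. Then $r_{CL}=be^{CL/N}$, and
\[
S_N(r_{CL})=2\cosh\alpha\cdot e^{-CL/N}.
\]
For any fixed $C$ this tends to $2>\pi/2$ as $N\to\infty$ and then $\alpha\to0$. So $\D(CL)$ is finite, although $f$ vanishes on an interval.

\medskip\noindent{\bf 7.3 Finite smoothness.} The proofs of Theorems A, B(i) and C(i) use only the derivatives of order at most $N+1$, where $N$ is the exponent in (1.1). These results therefore hold for all $f\in C^{N+1}([0,1])$ with $\|f^{(j)}\|\le M_j$ for $j\le N+1$.

\end{document}
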